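\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Bord}[1]{\mathbf{Bord}^{#1}_{1,2,3}}
\newcommand{\twovect}{\mathbf{2Vect}_k}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Extended 3-dimensional field theories by surgery]{The classification of once-extended 3-dimensional field theories by surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

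\begin{abstract}
Bartlett, Douglas, Schommer-Pries, and Vicary classified once-extended anomalous 3-dimensional topological quantum field theories by modular tensor categories with a square root of the global dimension in each factor. We give a short proof, over any algebraically closed field, that does not pass through their presentation of the bordism 2-category. The oriented, signature, and $p_1$ classifications follow from the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The classification}

A 3-dimensional topological quantum field theory (TQFT) that extends to circles assigns a linear category to the circle. Bartlett, Douglas, Schommer-Pries, and Vicary~\cite{BDSV15} showed that this category is modular, and that it determines the theory up to a choice of roots.

To state their result, write $\Bord{\mathcal S}$ for the symmetric monoidal 2-category of bordisms of dimensions 1, 2, and 3 with structure $\mathcal S$. The four structures considered are componentwise signature, orientation, signature, and $p_1$-structure; they are recalled in Section~\ref{sec:weighted}. Write $\twovect$ for the 2-category of additive, idempotent-complete $k$-linear categories, with the completed tensor product. A \emph{linear representation} is a symmetric monoidal functor $\Bord{\mathcal S}\to\twovect$.

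The unit of a modular tensor category (MTC) need not be simple, so an MTC is a finite direct sum of \emph{factors} with simple unit. Each factor has Gauss sums $p^\pm$, an \emph{anomaly} $p^+/p^-$, and a \emph{global dimension} $p^+p^-$. In the four theorems below, both sides of the bijection are taken up to equivalence, and the MTC is the value of the representation on the circle.

\begin{introthm}\label{thm:csig}
There is a canonical bijection between linear representations of $\Bord{\mathrm{csig}}$ and MTCs with a chosen square root of the anomaly in every factor.
\end{introthm}

\begin{introthm}\label{thm:or}
There is a canonical bijection between linear representations of $\Bord{\mathrm{or}}$ and MTCs in which every factor has anomaly $1$.
\end{introthm}

\begin{introthm}\label{thm:sig}
There is a canonical bijection between linear representations of $\Bord{\mathrm{sig}}$ and MTCs with one chosen scalar in $k^\times$ whose square is the anomaly of every factor.
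\end{introthm}

\begin{introthm}\label{thm:p1}
There is a canonical bijection between linear representations of $\Bord{p_1}$ and MTCs with a chosen sixth root of the anomaly in every factor.
\end{introthm}

\noindent
The rule $\kappa\mapsto p^+/\kappa$ matches square roots of the anomaly with square roots of the global dimension, which gives the form of Theorem~\ref{thm:csig} in the abstract. All four statements are from~\cite{BDSV15}. The contribution of this paper is their proof.

\subsection{Earlier proofs}

The original proof has two parts. One is a finite presentation of each bordism 2-category. The other is the classification of the representations of that presentation, carried out in~\cite{BDSV15} with the help of identities derived in~\cite{BDSV14}. The first part needs higher Cerf theory. According to the account in~\cite{Lim26b}, much of this has been supplied by Ha\"ioun~\cite{Haioun} and Sytilidis, and the remainder is forthcoming.

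The closest work to ours is that of Lim~\cite{Lim26a,Lim26b}, who removed the need for the presentation to be complete. The generators do generate, so a TQFT is determined by the resulting representation of the presentation. Lim extends the Reshetikhin--Turaev theory to circles, computes it on the generators, and concludes that every representation of the presentation comes from a TQFT. That proof still uses the presentation, the fact that it generates, and the algebraic classification of~\cite{BDSV14,BDSV15}.

We use none of these three. As in Lim's proof, existence rests on the Reshetikhin--Turaev invariant of closed 3-manifolds, and so on Kirby's theorem. We do not assume that any TQFT, extended or not, has already been constructed. Our argument says nothing about whether the presentation is complete, which matters for other target 2-categories.

\subsection{Skein theory and surgery}

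Let $Z$ be a TQFT with circle category $C$. A $C$-labeled ribbon graph in a 3-manifold $N$ gives a vector in the state space of $\partial N$: remove a neighborhood of the graph and apply $Z$ to what is left. We show that these vectors satisfy the skein relation and four further relations, which describe a change of signature and the attachment of 4-dimensional handles of index 0, 1, and 2. Conversely, for any MTC, the span of all 3-manifolds with graphs modulo these relations is a TQFT. This universal theory maps to $Z$. The map is an isomorphism because both theories have the same basis of graphs in a handlebody.

Most of the ingredients are old. Evaluating links through their complements, and reading the $S$-matrix from the Hopf link, go back to Witten~\cite{Witten}. The handle relations are versions of the surgery axioms of Blanchet, Habegger, Masbaum, and Vogel~\cite{BHMV}, whose universal construction was extended to circles by De Renzi~\cite{DeRenzi}; Section~\ref{sec:construct} follows their method. Sawin~\cite{Sawin} described unextended theories in terms of surgery. Bounding manifolds, and the 4-dimensional view of skein theory, come from Walker~\cite{Walker91,Walker06}. Semisimplicity of the circle category is due to Tillmann~\cite{Tillmann}, and its balanced structure is the familiar one coming from framed discs~\cite{SW}. Graphs in a handlebody are a geometric form of the internal string diagrams of~\cite{BDSV15}, and the arguments for Lemma~\ref{lem:box} and Proposition~\ref{prop:ribbon} are adapted from that paper.

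The saving comes from treating every embedding of handlebodies as a 2-morphism. Identities between such 2-morphisms are then isotopies. The comparison map is defined on all 3-manifolds at once, so it commutes with all bordisms by construction, and nothing has to be checked on generators.

\subsection{Overview}

Section~\ref{sec:setup} fixes a model of the bordism 2-categories and lists the results we quote. Section~\ref{sec:graphs} shows that the circle category of a TQFT is ribbon and that the TQFT evaluates ribbon graphs. Section~\ref{sec:surgery} derives modularity and the four relations. Section~\ref{sec:classification} constructs the universal theory and proves Theorems~\ref{thm:csig}--\ref{thm:p1}. The Appendix contains a short proof of semisimplicity.

\subsection{Conventions}

\begin{itemize}
\item \textbf{Field.} The field $k$ is algebraically closed, of any characteristic.
\item \textbf{Manifolds.} Manifolds are smooth, compact, and oriented, and corners are rounded without comment. Embeddings preserve orientation. We write $\overline N$ for $N$ with its orientation reversed, $D$ for the unit disc, and $I=[0,1]$. A handlebody may be disconnected or empty.
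\item \textbf{Categories.} All 2-categories and their functors are weak. Sums over simple objects run over representatives of the isomorphism classes.
\end{itemize}

\section{Bordisms and representations}\label{sec:setup}

In this section we replace the bordism 2-categories by a common model and spell out what a representation of it is.

\subsection{Weighted bordisms}\label{sec:weighted}

Fix an integer $\ell\geq1$. A \emph{weight} on a closed 3-manifold assigns an element of $\frac1\ell\mathbb Z$ to each component. We represent this element as $\sigma(W)+t$, where $W$ is a 4-manifold bounded by the component, $\sigma$ is the signature, and $t\in\frac1\ell\mathbb Z$.

Suppose that one weighted manifold contains a handlebody $K$ and another contains $\overline K$. To \emph{splice} them, delete the two handlebodies and glue the resulting boundaries. Deleting a handlebody disconnects nothing, so each old component contributes to exactly one new component. We weight each new component by gluing the relevant manifolds $W$ along $K$ and adding their numbers $t$. By Novikov additivity of the signature, the result does not depend on the representatives.

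\begin{defn}
The symmetric monoidal 2-category $\BB_\ell$ is as follows.
\begin{itemize}
\item An object $m$ is a disjoint union of $m$ copies of $D$.
\item A 1-morphism $H\colon m\to n$ is a \emph{marked handlebody}: a handlebody with $m$ \emph{lower} and $n$ \emph{upper} disjoint parametrized discs in its boundary. Composition glues along discs.
\item A 2-morphism $H\Rightarrow H'$ is a bordism $M$ from $\partial H$ to $\partial H'$, containing disjoint tubes $D\times I$ that join corresponding discs, together with a weight on $H\cup M\cup\overline{H'}$. It is taken up to diffeomorphism relative to the boundary and the tubes.
\end{itemize}
Vertical composition splices along the middle handlebody, and horizontal composition splices along the middle tubes. The monoidal product is disjoint union.
\end{defn}

Deleting the interiors of the discs and tubes leaves the usual circles, surfaces, and bordisms with corners.

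In $\Bord{\mathrm{csig}}$, each component of a 1-, 2-, or 3-manifold is capped off and equipped with a bounding manifold, and of a bounding 4-manifold only the signature is remembered~\cite[Remark~6]{BDSV14}. In $\Bord{\mathrm{sig}}$ one bounding manifold serves for all components~\cite[\S2.1]{Lim26b}. In $\Bord{p_1}$ manifolds carry a trivialization of the first Pontryagin class, taken on 3-manifolds up to homotopy relative to the boundary.

\begin{lemma}\label{lem:models}
There are equivalences $\BB_1\simeq\Bord{\mathrm{csig}}$ and $\BB_3\simeq\Bord{p_1}$. Omitting the weights from $\BB_1$ gives a model of $\Bord{\mathrm{or}}$. Using one integer for each 2-morphism, in place of one for each component, gives a model of $\Bord{\mathrm{sig}}$.
\end{lemma}

\begin{proof}
By definition $\BB_1$ is the sub-2-category of $\Bord{\mathrm{csig}}$, full on 2-morphisms, in which the bounding 2- and 3-manifolds are discs and handlebodies. A circle bounds a disc, a closed connected surface bounds a handlebody, and a product bordism is invertible whatever bounding manifolds it is given. So the inclusion is an equivalence. The oriented and signature cases are the same.

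A $p_1$-structure always extends over a manifold of dimension at most 3, since the obstruction lies in $H^4$. So $\Bord{p_1}$ is equivalent to the version in which circles and surfaces come with bounding discs and handlebodies carrying $p_1$-structures. A 2-morphism then gives a $p_1$-structure $\xi$ on $H\cup M\cup\overline{H'}$. Give each component the weight $\sigma(W)-\frac13p_1(W,\xi)$, where $p_1(W,\xi)$ is the relative Pontryagin number. This is independent of $W$, because $p_1=3\sigma$ for closed 4-manifolds. Relative Pontryagin numbers add under splicing and vanish on products, so we get a symmetric monoidal functor to $\BB_3$, surjective on objects and 1-morphisms. On a 3-manifold $X$, the classes of $p_1$-structures relative to the boundary form a torsor for $H^3(X,\partial X)=\mathbb Z^{\pi_0X}$, and each generator changes $p_1(W,\xi)$ by $\pm1$ on its component. The functor is therefore bijective on 2-morphisms.
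\end{proof}

\subsection{Fillings and embeddings}

A \emph{filling} of a marked handlebody $H$ is a 3-manifold $N$ with $\partial N=\partial H$, together with a weight on $N\cup\overline H$, up to diffeomorphism relative to the boundary. Weights are zero unless we say otherwise. In particular $H$ is a filling of itself, with weight represented by $H\times I$.

There are three operations on fillings besides disjoint union, and in each the weights are spliced. A 2-morphism $M\colon H\Rightarrow H'$ turns $N$ into the filling $N\cup M$ of $H'$. Fillings of composable handlebodies glue along their discs. Finally, if $K\subset N$ is a handlebody without marked discs, any filling $X$ of $K$ can be \emph{substituted} for $K$, giving $(N\setminus K)\cup X$.

Let $G$ be a marked handlebody embedded in a filling $N$ of $H$, with the same marked discs as $H$. After adding a collar to $N$, the complement of $G$ is a 2-morphism
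\[
[G\subset N]\colon G\Rightarrow H,
\]
whose weighted closed manifold is $N\cup\overline H$. It depends only on the isotopy class of the embedding, and it respects gluing along discs and disjoint union. Attaching $G'\times I$ to a 4-manifold along $G'$ does not change the 4-manifold, so
\[
[G'\subset N]\circ[G\subset G']=[G\subset N].
\]
If $G\subset H$ is isotopic to a diffeomorphism, then $[G\subset H]$ is a mapping cylinder and is invertible.

\subsection{Linear representations}

The next lemma is general 2-categorical bookkeeping.

\begin{lemma}\label{lem:unpack}
Up to equivalence, a linear representation $Z$ of $\BB_\ell$ amounts to a finite semisimple category $C=Z(D)$ with the following data.
\begin{itemize}
\item[(V1)] For $H\colon m\to n$, finite-dimensional spaces $V(H)^y_x=\Hom(y,Z(H)x)$, forming a multilinear functor of $x\in C^m$ and $y\in(C^{\mathrm{op}})^n$. For each 2-morphism $M$, a natural map $M_*$, functorially in $M$.
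\item[(V2)] Natural \emph{gluing isomorphisms}
\begin{gather*}
\textstyle\bigoplus_z V(H')^y_z\otimes V(H)^z_x\cong V(H'H)^y_x,\qquad V(H)\otimes V(H')\cong V(H\sqcup H'),\\
\textstyle\bigotimes_a\Hom(y_{\pi(a)},x_a)\cong V(I_\pi)^y_x .
\end{gather*}
Here $z$ runs over tuples of simple objects, and $I_\pi$ is the possibly empty union of cylinders realizing a permutation $\pi$.
\end{itemize}
These satisfy one condition.
\begin{itemize}
\item[(V3)] The gluing isomorphisms respect horizontal composition and disjoint union of 2-morphisms. They carry the structural diffeomorphisms (associativity, units, interchange, symmetry) to the corresponding canonical isomorphisms of vector spaces.
\end{itemize}
Two representations are equivalent exactly when there are an equivalence of their categories and natural isomorphisms of their spaces $V(H)$ that commute with the maps $M_*$ and with gluing.
\end{lemma}

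\begin{proof}
We use two theorems of Schommer-Pries. A symmetric monoidal functor that is an equivalence of underlying 2-categories is a symmetric monoidal equivalence~\cite[Theorem~2.25]{SP}. For a symmetric monoidal 2-category given by generators and relations, weak functors and transformations out of it are equivalent to strict ones, specified on the generators~\cite[Theorem~2.78]{SP}.

Apply these to the tautological description of $\BB_\ell$. Its generators are the object $D$, all marked handlebodies, and all 2-morphisms between formal composites of these. Its relations are all equations that hold in $\BB_\ell$. We may thus assume $Z(m)=C^{\boxtimes m}$. Bent cylinders make $D$ dualizable, so $C$ is finite semisimple by Proposition~\ref{prop:semisimple}. Functors between powers of $C$ are then the same as matrices of vector spaces, as in (V1). The 2-morphisms identifying a formal composite with the actual glued handlebody give (V2), and the relations give (V3). The last assertion is the description of a strict equivalence.
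\end{proof}

\subsection{Ribbon graphs and quoted results}

Let $C$ be a linear monoidal category. A \emph{graph} in a filling is an embedded ribbon graph, made of coupons and directed bands. Bands enter a coupon at its top and leave at its bottom, and closed bands are allowed. One band enters the filling through each upper disc, and one leaves through each lower disc. Bands are labeled by objects. A coupon is labeled by a morphism from the tensor product of its top labels to that of its bottom labels. Thus graphs are read downwards, while handlebodies compose upwards, matching the variance of $\Hom(y,Z(H)x)$.

Now let $C$ be a finite semisimple ribbon category. The commutative algebra $R=\End(\one)$ has a basis of orthogonal idempotents $e_s$, and we write $r=\sum_sr_se_s$ for $r\in R$. Correspondingly $C=\bigoplus_sC_s$, where the factor $C_s$ has simple unit $\one_s$. A simple object $i$ has twist $\theta_i$ and dimension $d_i=d_{i^*}\neq0$. Summing over the simple objects of $C_s$, put
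\[
\omega_s=\sum d_i\,i,\qquad \Delta_s=\sum d_i^2,\qquad p_s^\pm=\sum\theta_i^{\pm1}d_i^2 .
\]
A formal sum such as $\omega_s$ may label a closed band, by linearity. The category is \emph{modular} if in each factor the matrix $(S_{ij})$ of values of the Hopf link is invertible.

We quote four classical results.
\begin{itemize}
\item[(F1)] A graph $\Gamma$ in $D\times I$, labeled in a ribbon category, has an isotopy-invariant value $\ev\Gamma$, extending the usual calculus of coupons, crossings, and twists. The value is unchanged when the part of $\Gamma$ in a smaller box is replaced by a coupon labeled by its value. A graph in $S^3$ has a value in $R$. See~\cite[Chapter~I]{Turaev}.
\item[(F2)] In a modular factor, $p_s^+p_s^-=\Delta_s\neq0$. A zero-framed meridian labeled $\omega_s$ around a band labeled $z$ acts as $\Delta_s$ times the projection of $z$ onto its $\one_s$-isotypic summand. See~\cite[\S II.3]{Turaev} or~\cite[\S3.1]{BK}.
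\item[(F3)] Let $C_s$ be modular and $p_s^2=\Delta_s$. Let $N$ be obtained by surgery on a framed link $L\subset S^3$, with $|L|$ components and linking matrix of signature $\sigma(L)$. For a $C_s$-labeled graph $\Gamma\subset S^3\setminus L$, the scalar
\[
(p_s^+/p_s)^{-\sigma(L)}\,p_s^{-1-|L|}\,\ev{L(\omega_s)\cup\Gamma}
\]
depends only on the diffeomorphism class of $(N,\Gamma)$. See~\cite{RT} and~\cite[\S II.2]{Turaev}.
\item[(F4)] Two connected 3-manifolds with the same boundary differ by surgery on a framed link in the interior. This is the relative Lickorish--Wallace theorem; see the opening of~\cite{Roberts}.
\end{itemize}

\section{Ribbon graphs in a field theory}\label{sec:graphs}

In this section and the next, fix a linear representation $Z$ of $\BB_\ell$, with $C$ and $V$ as in Lemma~\ref{lem:unpack}. We make $C$ a ribbon category and assign a vector of $V(H)$ to every graph in a filling of $H$.

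\subsection{Tangles and the balanced structure}

A \emph{configuration} $e$ is a list of $m$ disjoint copies of $D$ in $D$, each embedded by scaling, rotation, and translation. It determines a marked ball with $m$ legs,
\[
P_e=\big(e\times[0,\tfrac12]\big)\cup\big(D\times[\tfrac12,1]\big)\colon m\to1 .
\]
A \emph{tangle} is a marked handlebody $G\subset D\times I$ which, near the bottom and the top, consists of vertical cylinders over configurations $e$ and $e'$. Placing $P_{e'}$ on top of $G$ and rescaling the height gives an embedding $P_{e'}G\subset P_e$. So a vector $v\in V(G)^y_x$ has a \emph{value}
\[
\ev{G,v}\colon\ Z(P_{e'})y\xrightarrow{\ Z(P_{e'})v\ }Z(P_{e'})Z(G)x\xrightarrow{\ Z[P_{e'}G\subset P_e]\ }Z(P_e)x ,
\]
which is a morphism of $C$. It has three properties. In each, the two sides are computed from isotopic embeddings.
\begin{itemize}
\item[(E1)] The value is invariant under isotopy of $G$. If $G\subset G'$ are tangles, then $\ev{G,v}=\ev{G',[G\subset G']_*v}$.
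\item[(E2)] Stacking tangles and gluing their vectors composes their values.
\item[(E3)] If tangles $G_1,\dots,G_r$ are placed in the cylinders over a configuration $c$, their union has value $Z(P_c)\big(\ev{G_1,v_1},\dots,\ev{G_r,v_r}\big)$.
\end{itemize}
In (E3) we identify $P_c(P_{e_1}\sqcup\dots\sqcup P_{e_r})$ with the ball of the composite configuration by its inclusion, which is isotopic to a diffeomorphism.

A path of configurations traces out a framed braid. This is a tangle made of cylinders, so identity morphisms give it a vector by (V2). Its value is a natural isomorphism depending only on the homotopy class of the path.

Call a configuration \emph{linear} if its discs are unrotated and their centers lie in order on the real axis. Define $\otimes=Z(P_c)$ for a linear configuration $c$ of two discs, and $\one=Z(P_\emptyset)$. The linear configurations of $m$ discs form a contractible space. Paths in these spaces therefore give coherent associators and unitors, and identify $Z(P_e)x$ with $x_1\otimes\dots\otimes x_m$ for all linear $e$. The positive crossing and the positive full twist give a braiding and a twist. The hexagon and balancing axioms are isotopies of framed braids, so they hold by (E1)--(E3). Thus $C$ is a balanced braided category.

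Let $P^\dagger$ denote $P$ turned upside down. A \emph{box} is a tangle $B=P_{e'}^\dagger P_e$ with $e$ and $e'$ linear. It is a solid cylinder with short legs at both ends.

\begin{lemma}\label{lem:box}
For a box $B$, the map $v\mapsto\ev{B,v}$ is an isomorphism
\[
V(B)^y_x\cong\Hom(y_1\otimes\dots\otimes y_n,\ x_1\otimes\dots\otimes x_m).
\]
\end{lemma}

\begin{proof}
Put $P=P_{e'}$. The vertical cylinders over $e'$ embed in $P^\dagger P$, and $PP^\dagger$ embeds in $D\times I$. The resulting composite $P\subset PP^\dagger P\subset P$ includes a copy of $P$ with long legs into a copy with short legs, so it is isotopic to the identity. The same holds upside down. The two embeddings are therefore the unit and counit of an adjunction $P\dashv P^\dagger$. The map in question applies $Z(P)$ and then the counit, so it is the adjunction bijection
\[
\Hom\big(y,Z(P^\dagger)Z(P_e)x\big)\cong\Hom\big(Z(P)y,Z(P_e)x\big).\qedhere
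\]
\end{proof}

From now on we identify $V(B)$ with this space of morphisms.

\subsection{Acyclic graphs}

A graph $\Gamma$ has a regular neighborhood $U(\Gamma)$, consisting of a box for each coupon and a cylinder for each band. Call $\Gamma$ \emph{acyclic} if it has no directed cycle, and in particular no closed band. Its coupons can then be ordered so that every band between coupons runs from an earlier one to a later one. This writes $U(\Gamma)$ as a composite of disjoint unions of boxes and cylinders. Gluing the coupon labels and the identities of the band labels gives a vector $v_\Gamma\in V(U(\Gamma))$. Two such orders differ by exchanges of consecutive coupons not joined by a band, so $v_\Gamma$ is independent of the order by (V3). For $\Gamma$ in a filling $N$ of $H$, define
\[
\Phi(N,\Gamma)=[U(\Gamma)\subset N]_*\,v_\Gamma\in V(H).
\]
This is isotopy invariant and linear in each coupon label.

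A graph in a box is \emph{descending} if its coupons are upright and its bands run strictly downwards.

\begin{lemma}\label{lem:acyclic}
Let $\Gamma$ be an acyclic graph.
\begin{enumerate}
\item If $\Gamma$ is descending in a box $B$, then $\Phi(B,\Gamma)$ is the morphism that $\Gamma$ denotes in the balanced category $C$.
\item Suppose a box $B\subset N$ meets $\Gamma$ in a graph. Let $\Gamma/B$ be the result of replacing that graph by one coupon labeled $\Phi(B,\Gamma\cap B)$. If $\Gamma/B$ is acyclic, then $\Phi(N,\Gamma)=\Phi(N,\Gamma/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (E1) we have $\Phi(B,\Gamma)=\ev{U(\Gamma),v_\Gamma}$. After an isotopy, $\Gamma$ is a stack of layers, each a framed braid or a row of coupons and vertical bands. Apply (E2) and (E3).

(2) Since $\Gamma/B$ is acyclic, the coupons of $\Gamma$ can be ordered with those in $B$ consecutive. Then $U(\Gamma)\subset U(\Gamma/B)$ is glued from $U(\Gamma\cap B)\subset B$ and identity embeddings, so it carries $v_\Gamma$ to $v_{\Gamma/B}$. Now compose with $U(\Gamma/B)\subset N$.
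\end{proof}

\begin{defn}
A \emph{skeleton} of $H$ is an unlabeled acyclic graph $\Lambda\subset H$ such that every band meets a coupon and $U(\Lambda)\subset H$ is isotopic to a diffeomorphism. For fixed labels $x,y$ at the marked discs, its space of labelings is
\[
\Lab(\Lambda)=\bigoplus\ \bigotimes_{\text{coupons}}\Hom(\text{top labels},\ \text{bottom labels}),
\]
where the sum is over labelings of the internal bands by simple objects.
\end{defn}

Every $H$ has a skeleton. In a component of genus $g$, join two coupons by $g+1$ bands, and attach the first coupon to the upper discs and the second to the lower discs. Skeleta of composable handlebodies glue to a skeleton of the composite.

\begin{lemma}\label{lem:skeleton}
For a skeleton $\Lambda$ of $H$, the map $\Phi\colon\Lab(\Lambda)\to V(H)$ is an isomorphism.
\end{lemma}

\begin{proof}
By (V2) and Lemma~\ref{lem:box}, gluing identifies $\Lab(\Lambda)$ with $V(U(\Lambda))$. The 2-morphism $[U(\Lambda)\subset H]$ is invertible.
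\end{proof}

\subsection{Duals}

\begin{proposition}\label{prop:ribbon}
The balanced category $C$ is a ribbon category.
\end{proposition}

\begin{proof}
The cylinder $D\times I$ has a planar zigzag skeleton, with one coupon at each of its two turning points. By Lemmas~\ref{lem:skeleton} and~\ref{lem:acyclic}(1), for each object $x$ the map
\[
\bigoplus_{i\text{ simple}}\Hom(\one,i\otimes x)\otimes\Hom(x\otimes i,\one)\to\End(x),\qquad f\otimes g\mapsto(g\otimes\id)(\id\otimes f),
\]
is bijective. Write $\id_x$ as a finite sum of such terms, and let $x'$ be the direct sum of the objects $i$, one for each term. We obtain $f\colon\one\to x'\otimes x$ and $g\colon x\otimes x'\to\one$ with $(g\otimes\id)(\id\otimes f)=\id_x$. The other zigzag $q=(\id\otimes g)(f\otimes\id)$ then satisfies $(q\otimes\id)f=f$ and $g(\id\otimes q)=g$, and hence $q^2=q$. So $f$ and $g$ exhibit the image $x^*$ of $q$ as a dual of $x$. Since $C$ is braided, it has duals on both sides.

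A full twist on one leg of the coupon $g\colon x\otimes x^*\to\one$ can be moved to the other leg by an isotopy. By Lemma~\ref{lem:acyclic}(1) this gives $g(\theta_x\otimes\id)=g(\id\otimes\theta_{x^*})$, which is the ribbon axiom.
\end{proof}

\subsection{The skein relation}

To \emph{break} a band labeled $x$, replace a short segment of it by the zigzag above, with middle band labeled $x^*$ and coupons labeled by coevaluation and evaluation. No directed path crosses a break. Breaking an acyclic graph does not change $\Phi$, since Lemma~\ref{lem:acyclic} reduces both graphs to the one with an identity coupon on that segment.

For an arbitrary graph $\Gamma$, define $\Phi(N,\Gamma)$ by breaking enough bands to make $\Gamma$ acyclic. Two choices give the same vector, as one sees by making both sets of breaks. By construction $\Phi$ commutes with 2-morphisms,
\[
M_*\Phi(N,\Gamma)=\Phi(N\cup M,\Gamma),
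\]
where the bands are prolonged along the tubes of $M$. It also commutes with gluing along discs and with disjoint union, and it sends a cylinder containing one coupon to the label of that coupon.

The \emph{skein relation} says that $\sum_ac_a(N,\Gamma_a)=0$ whenever the graphs $\Gamma_a$ agree outside a box $B\subset N$ and $\sum_ac_a\ev{\Gamma_a\cap B}=0$.

\begin{proposition}\label{prop:skein}
The map $\Phi$ respects the skein relation.
\end{proposition}

\begin{proof}
Since $\Phi$ is linear in coupon labels, it is enough to show that it is unchanged when $\Gamma\cap B$ is replaced by a coupon labeled $\ev{\Gamma\cap B}$. First break every band outside $B$, so that $\Gamma/B$ is acyclic.

Inside $B$, isotope the graph so that its coupons are upright and the height is a Morse function on its bands. Each rising segment runs from a minimum to a maximum. Break it, and slide the evaluation coupon to the minimum and the coevaluation coupon to the maximum. Turning these coupons to face forwards only twists and crosses the descending bands attached to them. The graph in $B$ is now descending, and by (F1) its value is still $\ev{\Gamma\cap B}$. Both parts of Lemma~\ref{lem:acyclic} now apply.
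\end{proof}

\section{Surgery and modularity}\label{sec:surgery}

From now on a filling includes a graph, possibly empty. For $r\in R$ and connected $N$, let $N(r)$ be $N$ with one coupon, labeled $r$ and having no bands. Let $T=S^1\times D$, and let $T(i)$ be $T$ with its core labeled $i$, in the product framing. Given $\kappa\in R$ and scalars $p_s\in k^\times$, consider the relations
\begin{align}
B^3\text{ with weight }1/\ell&=B^3(\kappa),\tag{W}\label{W}\\
S^3(e_s)&=p_s^{-1}\,\emptyset,\tag{H0}\label{H0}\\
I\times S^2&=\textstyle\sum_sp_s\,B^3(e_s)\sqcup B^3(e_s),\tag{H1}\label{H1}\\
D\times S^1&=\textstyle\sum_sp_s^{-1}\,T(\omega_s).\tag{H2}\label{H2}
\end{align}
They relate fillings of $B^3$, $\emptyset$, $B^3\sqcup B^3$, and $T$ respectively. In the last three, the left side closes up to $S^3=\partial B^4$. Substituting it into another filling therefore attaches a handle of index 0, 1, or 2 to the bounding 4-manifold. In particular, substituting $D\times S^1$ for $T$ is surgery on a framed knot.

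We will show that $\Phi$ respects these relations for suitable $\kappa$ and $p_s$. Any such relation persists under substitution. Indeed, let $K\subset N\setminus\Gamma$ be a handlebody without marked discs and let $X$ be a filling of $K$. After breaking $\Gamma$, we have
\[
\Phi\big((N\setminus K)\cup X,\Gamma\big)=[K\sqcup U(\Gamma)\subset N]_*\big(\Phi(X)\otimes v_\Gamma\big),
\]
which depends linearly on $\Phi(X)$.

\subsection{Spheres}

By Lemma~\ref{lem:box}, the map $r\mapsto\Phi(B^3(r))$ identifies $R$ with $V(B^3)$. So there is a unique $\kappa\in R$ for which $\Phi$ respects~\eqref{W}.

\begin{lemma}
There are unique $p_s\in k^\times$ for which $\Phi$ respects \eqref{H0} and \eqref{H1}.
\end{lemma}

\begin{proof}
Write $\Phi(S^3(e_s))=\lambda_s\in k$ and $\Phi(I\times S^2)=\sum_{s,t}b_{st}\,e_s\otimes e_t$. Substitute $I\times S^2$ for two balls, one in each component of $B^3(e_s)\sqcup S^3(e_t)$. The result is the connected sum $B^3(e_se_t)$. Hence $b_{st}\lambda_t=\delta_{st}$, and we take $p_s=\lambda_s^{-1}$.
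\end{proof}

\subsection{Tori}

The broken core is a skeleton of $T$. Its space of labelings is $\bigoplus_{i,j}\Hom(\one,j\otimes i)\otimes\Hom(i\otimes j,\one)$. The summand vanishes unless $j=i^*$, when it is spanned by coevaluation tensored with evaluation. By Lemma~\ref{lem:skeleton}, the vectors $[i]=\Phi(T(i))$ for simple $i$ form a basis of $V(T)$.

\begin{proposition}
The ribbon category $C$ is modular.
\end{proposition}

\begin{proof}
Embed $T\sqcup T$ in $S^3$ as a neighborhood of the zero-framed Hopf link. This gives a pairing $V(T)\otimes V(T)\to k$. The complement is a torus times an interval. Its zigzag composite with the oppositely bent product is a product bordism with some weight, which is invertible. So the pairing is nondegenerate. By the skein relation and~\eqref{H0}, its matrix in the basis $[i]$ is block diagonal, with block $p_s^{-1}(S_{ij})$ for the factor $C_s$.
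\end{proof}

\begin{proposition}\label{prop:surgery}
The map $\Phi$ respects \eqref{H2}. Moreover $p_s^2=\Delta_s$ and $\kappa_s^\ell=p_s^+/p_s$, so that $\kappa_s^{2\ell}=p_s^+/p_s^-$.
\end{proposition}

\begin{proof}
Write $\Phi(D\times S^1)=\sum_ic_i[i]$. Add a band near the boundary, parallel to the core of $T$ and labeled by a simple object $j\in C_s$. In $D\times S^1$ this band is a zero-framed unknot, of value $d_je_s$. Hence
\[
\sum_ic_i\,[i\otimes j]=d_j\sum_{i\in C_s}c_i\,[i].
\]
By the skein relation, $[i\otimes j]$ expands according to the multiplicities of simple objects in $i\otimes j$. Comparing coefficients of $[\one_s]$ gives $c_{j^*}=d_jc_{\one_s}$. So, with $a_s=c_{\one_s}$, surgery on a framed knot has the same effect on $\Phi$ as labeling that knot by $\sum_sa_s\omega_s$. Apply this to three links in $B^3$.
\begin{itemize}
\item Surgery on the zero-framed Hopf link returns $B^3$ with weight 0. By (F2), this gives $a_s^2\Delta_s=1$.
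\item Surgery on the zero-framed unknot yields $B^3\#(S^1\times S^2)$ with weight 0. So does substituting $I\times S^2$ for two balls in $B^3$. By~\eqref{H1}, this gives $a_s\Delta_s=p_s$.
\item Surgery on the $(+1)$-framed unknot returns $B^3$ with weight 1. By~\eqref{W}, this gives $a_sp_s^+=\kappa_s^\ell$.
\end{itemize}
The first two equations give $a_s=p_s^{-1}$ and $p_s^2=\Delta_s$. The third gives $\kappa_s^\ell=p_s^+/p_s$, whose square is $p_s^+/p_s^-$ by (F2).
\end{proof}

\section{The classification of field theories}\label{sec:classification}

We have extracted from a representation of $\BB_\ell$ an MTC with a $2\ell$-th root of the anomaly in every factor. We now reverse the process and compare.

\subsection{The field theory of a modular category}\label{sec:construct}

Let $C$ be any MTC, and let $\kappa\in R$ satisfy $\kappa_s^{2\ell}=p_s^+/p_s^-$. Put $p_s=p_s^+/\kappa_s^\ell$, so that $p_s^2=\Delta_s$.

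\begin{defn}
Let $Q(H)^y_x$ be the vector space spanned by the fillings of $H$ whose graphs have labels $x,y$ at the marked discs, modulo the skein relation and all substitutions of \eqref{W}, \eqref{H0}, \eqref{H1}, and \eqref{H2}.
\end{defn}

For a closed connected manifold $N$ of weight $w$, given by surgery on $L\subset S^3$ and containing a graph $\Gamma$, put
\[
\tau(N,\Gamma)=\sum_s\kappa_s^{\ell(w-\sigma(L))}\,p_s^{-1-|L|}\,\ev{L(\omega_s)\cup\Gamma}_s .
\]
This is well defined by (F3), applied to the projection of $\Gamma$ to each factor. Extend $\tau$ multiplicatively to disconnected manifolds.

\begin{lemma}\label{lem:tau}
The invariant $\tau$ defines a linear functional on $Q(\emptyset)$.
\end{lemma}

\begin{proof}
The skein relation, \eqref{W}, and \eqref{H0} are immediate from the formula. Surgery on a knot adds one component to $L$ and changes $w$ and $\sigma(L)$ by the same amount, which gives~\eqref{H2}. For~\eqref{H1} there are two cases. If the balls lie in different components, the result is a connected sum, presented by the split union of the two links. Its $s$-th term is $p_s$ times the product of the two $s$-th terms. If the balls lie in the same component, we add a split zero-framed unknot to $L$. This multiplies the $s$-th term by $\Delta_s/p_s=p_s$.
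\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\Sigma$ be a 2-sphere in the interior of a filling. By skein relations near $\Sigma$, any graph equals a linear combination of graphs that miss $\Sigma$. If exactly two bands cross $\Sigma$, in opposite directions and with simple labels $i$ and $j$, the graph is zero unless $i=j$. In that case it is a nonzero multiple of the graph obtained by cutting both bands and joining their ends on each side of $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that all bands cross $\Sigma$ in the same direction: break any band that does not, and let the middle band of the break cross instead. Gather the crossing points in a disc, and let $z$ be the tensor product of the labels. A small unknot labeled $\sum_s\omega_s/\Delta_s$ has value 1, so we may insert one. Sweep it over the rest of $\Sigma$ until it encircles the bands. By (F2) it now acts as the projection of $z$ onto the sum of its $\one_s$-isotypic summands. This projection is a sum of morphisms factoring through $\one$, which proves the first claim. For $z=i\otimes j^*$ it is zero unless $i=j$, and then it is $d_i^{-1}$ times the composite of a cup and a cap.
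\end{proof}

\begin{proposition}\label{prop:basis}
For a skeleton $\Lambda$ of $H$, the natural map $\Lab(\Lambda)\to Q(H)$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose a meridian disc for each internal band of $\Lambda$. These discs cut $H$ into boxes $B_u$, one for each coupon $u$.

\emph{Surjectivity.} Let $(N,\Gamma)$ be a filling. Since $\kappa$ is invertible, \eqref{W} lets us change weights freely at the cost of inserting coupons. Form $N_0$ from $H$ as follows: take the connected sum of those components whose boundaries lie in the same component of $N$, and add a copy of $S^3$ for each closed component of $N$. By (F4), $N$ is obtained from $N_0$ by surgery on a link. Move $\Gamma$ off the surgery tori and apply~\eqref{H2}. This writes $(N,\Gamma)$ as a combination of graphs in $N_0$. By Lemma~\ref{lem:sphere} we may assume that they miss the connected-sum spheres, and then~\eqref{H1} undoes the connected sums. The skein relation and~\eqref{H0} remove the copies of $S^3$.

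We are left with graphs in $H$. After breaking bands, we may assume that such a graph crosses each meridian disc in the same direction as $\Lambda$. At each disc, write the identity of the tensor product of the crossing labels as a sum of maps through simple objects. In each term a single simple band crosses each disc. Evaluating in the boxes $B_u$ now gives an element of $\Lab(\Lambda)$.

\emph{Injectivity.} By additivity we may assume that the labels at the marked discs are simple. Let $\Gamma'\subset\overline H$ be a graph whose ends match those of the fillings of $H$. By Lemma~\ref{lem:tau},
\[
(N,\Gamma)\mapsto\tau(N\cup\overline H,\ \Gamma\cup\Gamma')
\]
is a linear functional on $Q(H)$. We show that these functionals separate the elements of $\Lab(\Lambda)$.

Choose a simple labeling $\mathbf j$ of the internal bands and, for each coupon $u$, a morphism $g_u$ from its bottom labels to its top labels. Place in $\overline{B_u}$ the graph with one coupon $g_u$ that closes up a coupon $f_u$ in $B_u$ to the trace of $g_uf_u$. These graphs join to form $\Gamma'$. Pair it with the labeling of $\Lambda$ by simple objects $\mathbf i$ and morphisms $f_u$.

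Each meridian disc doubles to a sphere in $H\cup\overline H$, crossed by two bands in opposite directions. By Lemma~\ref{lem:sphere} the pairing is zero unless $\mathbf i=\mathbf j$. In that case, Lemma~\ref{lem:sphere} and~\eqref{H1} cut $H\cup\overline H$ into the 3-spheres $B_u\cup\overline{B_u}$. Only one term of~\eqref{H1} survives at each cut, namely the factor containing the label of the band. So the pairing is a nonzero constant, depending only on the band labels, times
\[
\prod_u\ \sum_sp_s^{-1}\tr(g_uf_u)_s .
\]
Each of these trace pairings is nondegenerate, because $C$ is semisimple and every $d_i$ is nonzero.
\end{proof}

\begin{proposition}\label{prop:exist}
The spaces $Q(H)$ form a linear representation $Z_{C,\kappa}$ of $\BB_\ell$. The ribbon category and root extracted from it are $C$ and $\kappa$.
\end{proposition}

\begin{proof}
We supply the data of Lemma~\ref{lem:unpack}. Morphisms of $C$ act by inserting coupons at the marked discs. A 2-morphism $M$ acts by $N\mapsto N\cup M$, prolonging the bands along the tubes. The maps in (V2) glue fillings along discs, take disjoint unions, and place coupons in cylinders. These operations take place away from the boxes and handlebodies in which the relations are imposed, so they descend to $Q$. Functoriality and (V3) already hold for fillings, up to composing adjacent coupons. Skeleta glue to skeleta, and their spaces of labelings visibly obey the formulas in (V2). So by Proposition~\ref{prop:basis} the spaces $Q(H)$ are finite-dimensional and the gluing maps are isomorphisms.

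For linear $e$, the ball $P_e$ has a skeleton with one coupon. Thus evaluation of graphs identifies $Q(P_e)^y_x$ with $\Hom(y,x_1\otimes\dots\otimes x_m)$, compatibly with gluing, and $Z_{C,\kappa}(P_e)$ is the tensor product of $C$. An embedding of handlebodies sends a graph to the same graph in the larger handlebody. Hence a graph $\Gamma$ in a tangle $G$ has $\ev{G,\Gamma}=\ev\Gamma$. Applied to braids, this recovers the associator, unitors, braiding, and twist of $C$. Applied to a ball, together with~\eqref{W}, it recovers $\kappa$.
\end{proof}

\subsection{Componentwise-signature and $p_1$ theories}

\begin{theorem}\label{thm:main}
For every $\ell\geq1$, the assignments $Z\mapsto(C,\kappa)$ and $(C,\kappa)\mapsto Z_{C,\kappa}$ are inverse bijections between equivalence classes of linear representations of $\BB_\ell$ and equivalence classes of MTCs with a $2\ell$-th root of the anomaly in every factor.
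\end{theorem}

\begin{proof}
The ribbon structure and $\kappa$ were defined from the data (V1) and (V2), so an equivalence of representations gives a ribbon equivalence preserving $\kappa$. Conversely, a ribbon equivalence preserving $\kappa$ relabels graphs and preserves the relations. The resulting maps on the spaces $Q(H)$ commute with 2-morphisms and gluing, and are isomorphisms by Proposition~\ref{prop:basis}. So both assignments are defined on equivalence classes. One composite is the identity by Proposition~\ref{prop:exist}.

For the other, let $Z$ be a representation with associated pair $(C,\kappa)$. By Proposition~\ref{prop:skein} and Section~\ref{sec:surgery}, $\Phi$ descends to maps $Q(H)\to V(H)$ that commute with all 2-morphisms and with gluing. Choose a skeleton $\Lambda$ of $H$ and consider
\[
\Lab(\Lambda)\longrightarrow Q(H)\xrightarrow{\ \Phi\ }V(H).
\]
The first map is an isomorphism by Proposition~\ref{prop:basis}, and the composite is an isomorphism by Lemma~\ref{lem:skeleton}. Hence $\Phi$ is an isomorphism, and $Z_{C,\kappa}\simeq Z$ by Lemma~\ref{lem:unpack}.
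\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:csig} and~\ref{thm:p1}]
Take $\ell=1$ and $\ell=3$ in Theorem~\ref{thm:main}, and apply Lemma~\ref{lem:models}.
\end{proof}

\subsection{Oriented and signature theories}

We use the models of Lemma~\ref{lem:models}, which have the same objects and 1-morphisms as $\BB_1$. For $a\in k^\times$, say that a representation of $\BB_1$ has \emph{charge} $a$ if raising the weight of any component of a 2-morphism by 1 multiplies its image by $a$. In $Z_{C,\kappa}$, raising a weight inserts the coupon $\kappa$. So $Z_{C,\kappa}$ has charge $a$ if $\kappa_s=a$ for all $s$. The converse follows by applying the condition to the ball.

\begin{proof}[Proof of Theorem~\ref{thm:or}]
The oriented model is the quotient of $\BB_1$ that identifies 2-morphisms differing only in weight. Its representations are the representations of $\BB_1$ of charge 1, with the same equivalences. By Theorem~\ref{thm:main} these correspond to the pairs $(C,\kappa)$ with $\kappa=1$. Such a pair exists exactly when every factor of $C$ has anomaly 1.
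\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
Summing the weights of the components defines a functor from $\BB_1$ to the signature model. A representation of the latter assigns a scalar $a\in k^\times$ to the empty 3-manifold with integer 1, and pulls back to a representation $Z'$ of $\BB_1$ of charge $a$. Conversely, such a pair $(Z',a)$ determines a representation by
\[
Z(M,n)=a^{\,n-\sum w}\,Z'(M,w),
\]
for any choice of weight $w$. These constructions are mutually inverse and respect equivalences. By Theorem~\ref{thm:main}, the pairs $(Z',a)$ correspond to MTCs with a scalar $a$ such that $a^2=p_s^+/p_s^-$ for all $s$.
\end{proof}

\appendix

\section{Semisimplicity}

The following result is due to Tillmann~\cite{Tillmann}. The retraction used here is also the starting point of the proof by Henriques given in the appendix of~\cite{BDSV15}.

\begin{proposition}\label{prop:semisimple}
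A dualizable object $C$ of $\twovect$ is a finite semisimple category.
\end{proposition}

\begin{proof}
Let $C'$ be the dual and $E$ the evaluation functor, which takes values in finite-dimensional vector spaces. The coevaluation picks out a retract of a finite sum $\bigoplus_aY_a\boxtimes X_a$ in $C'\boxtimes C$. This is a retract of $Y\boxtimes X$, where $X=\bigoplus X_a$ and $Y=\bigoplus Y_a$. By the zigzag identity, the identity functor of $C$ is then a retract of the functor $c\mapsto E(c,Y)\otimes_kX$.

In particular, every object is a retract of a finite sum of copies of $X$. So $C$ is the category of finitely generated projective right modules over $A=\End(X)$. Take $c=X$ and apply $\Hom(X,-)$. By naturality, the bimodule $A$ is a retract of $F\otimes_kA$, where $F=E(X,Y)$ is a finite-dimensional left $A$-module. Hence $A$ acts faithfully on $F$ and is finite-dimensional. Moreover, every right module $J=J\otimes_AA$ is a retract of the free module $(J\otimes_AF)\otimes_kA$. So $A$ is semisimple, and since $k$ is algebraically closed it is a finite product of matrix algebras.
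\end{proof}

\end{document}
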